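\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_\Omega #1\dx}
\newcommand{\ep}{\varepsilon}
\newcommand{\ThB}{\Theta_{\rm B}}
\newcommand{\ThU}{\Theta_{\rm U}}
\newcommand{\En}{\mathcal{E}}

\title{A short proof of dissipativity for the compressible Rayleigh--B\'enard problem}
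\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a compressible, viscous and heat conducting fluid between two horizontal plates kept at prescribed temperatures. Feireisl and \'Swierczewska-Gwiazda showed that all global weak solutions of a given mass enter one bounded set of the energy space. We give a short proof of their theorem under the same hypotheses. The momentum equation is tested with a field that spreads out the region where the density exceeds a level determined by the energy. This shows directly that a large ballistic energy $N$ is halved within a time of order $\sqrt N$. No higher integrability of the density is needed, and the time of entry into the absorbing set is bounded explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

In Rayleigh--B\'enard convection, a horizontal layer of fluid is set in motion by gravity and by the difference between the temperatures of its two walls. For a compressible fluid, the density $\vr$, the absolute temperature $\vt$ and the velocity $\vu$ solve the \emph{Navier--Stokes--Fourier system}
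\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\mathbb S+\vr\Grad G,\label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vq&=\mathbb S:\Grad\vu-p\,\Div\vu.\label{i3}
\end{align}
\end{mdframed}
Here $p=p(\vr,\vt)$ is the pressure, $e=e(\vr,\vt)$ the internal energy, and $G=-gx_3$ the potential of gravity. The viscous stress and the heat flux are
\begin{equation}\label{i4}
\mathbb S=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,
\qquad \vq=-\kappa(\vt)\Grad\vt.
\end{equation}
The layer is horizontally periodic, $\Omega=\mathbb T^2\times(0,1)$, and for two constants $\ThB,\ThU>0$ we prescribe
\begin{mdframed}
\begin{equation}\label{i5}
\vu|_{\partial\Omega}=0,\qquad \vt|_{x_3=0}=\ThB,\qquad \vt|_{x_3=1}=\ThU.
\end{equation}
\end{mdframed}

Heat passes through the walls, so it is not clear that the energy stays bounded in time. Global weak solutions were constructed by Chaudhuri and Feireisl \cite{ChF}. Feireisl and Kwon \cite{FK} found a bounded absorbing set for a hard sphere pressure law, under which the density is bounded from the outset. Feireisl and \'Swierczewska-Gwiazda \cite[Theorem 3.1]{FS} obtained one for a monoatomic gas with radiation. Their theorem underlies the attractor theory in \cite{FS}, and it is used in the later work of Feireisl, Lu and Sun \cite{FLS} and of Feireisl et al.\ \cite{FLSY}.

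The difficulty is that the dissipation does not control the density, while the pressure has the borderline growth $\vr^{5/3}$. The proof in \cite{FS} rests on an alternative on unit time intervals: either the energy drops by a fixed amount, or it is bounded. The second case requires an estimate of $\vr$ in $L^{5/3+1/15}$. That estimate is fed back, through a chain of interpolations, into an inequality with the supremum of the energy on both sides. A related argument in the whole space is given by Chiodaroli and Feireisl \cite{CF}.

Our aim is to prove the same theorem without the alternative, the higher integrability and the feedback. We work at the scales set by the energy itself. Let the energy be of size $N\gg1$, and let $\ep$ be small.
\begin{itemize}
\item \textbf{Time scale.} During a time $\sqrt N/\ep$ the walls supply only $O(\ep N)$ energy. Hence the energy is almost non-increasing on such an interval, and the total dissipation is $O(N)$.
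\item \textbf{Density scale.} The fluid of density below $k=(\ep N)^{3/2}$ stores only $O(\ep N)$ of the energy $\int\vr^{5/3}$. The remaining fluid has volume $O(1/k)$. A \emph{small} test field therefore suffices to measure its pressure in the momentum equation.
\end{itemize}
Together these facts show that the time average of the energy over the interval is $O(\ep^{9/10}N)$. By almost monotonicity, so is its final value.

Several ingredients are not ours. The energy estimate in Section \ref{Se} follows \cite{FS}, including the use of the affine temperature profile, of the potential character of gravity and, decisively, of the Third law of thermodynamics. Testing the momentum equation with an inverse divergence of a function of $\vr$ goes back to Lions \cite{Li} and Feireisl and Petzeltov\'a \cite{FP00}, and our H\"older exponents for the convective terms are those of \cite{FS}. Bounded truncations of the density are familiar from the compactness theory \cite{FNP}. What we add is the choice of the two scales and the resulting halving argument.

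Section \ref{W} lists the hypotheses, Section \ref{M} states the theorem, and Section \ref{B} contains the proof.

\section{Hypotheses and weak solutions}\label{W}

\subsection{Weak solutions}

Let $s=s(\vr,\vt)$ be the entropy, and put
\[
E=\frac12\vr|\vu|^2+\vr e,\qquad \tvt=\ThB+x_3(\ThU-\ThB).
\]
We record only the part of the definition in \cite{ChF,FS} that we need. The entropy inequality is omitted, and the ballistic energy inequality is required for the single function $\tvt$. Every weak solution in the sense of \cite[Definition 2.1]{FS} is thus covered.

\begin{mdframed}
\begin{Definition}\label{D1}
Let $T\in\mathbb R$. A triple $(\vr,\vt,\vu)$ is a \emph{weak solution} on $(T,\infty)$ if the following conditions hold, all the terms integrated below being integrable over $\Omega$ and locally in time.
\begin{itemize}
\item \textbf{Regularity.} We have $\vr\ge0$ and $\vt>0$ a.e. Moreover, $\vu$ and $\vt-\tvt$ belong to $L^2_{\rm loc}(T,\infty;W^{1,2}_0(\Omega))$, and $\log\vt\in L^2_{\rm loc}(T,\infty;W^{1,2}(\Omega))$.
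\item \textbf{Equation of continuity.} For $b(z)=z$ and for every $b\in C^1(\mathbb R)$ with $b'\in C_c(\mathbb R)$,
\begin{equation}\label{w1}
\int_T^\infty\!\!\intO{\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big]}\dt=0
\end{equation}
whenever $\varphi\in C^1_c((T,\infty)\times\overline\Omega)$.
\item \textbf{Momentum equation.} For all $\bfphi\in C^1_c((T,\infty)\times\Omega;\mathbb R^3)$,
\begin{equation}\label{w2}
\int_T^\infty\!\!\intO{\Big[\vr\vu\cdot(\partial_t\bfphi+\vu\cdot\Grad\bfphi)+p\,\Div\bfphi-\mathbb S:\Grad\bfphi+\vr\Grad G\cdot\bfphi\Big]}\dt=0.
\end{equation}
\item \textbf{Ballistic energy inequality.} In $\mathcal D'(T,\infty)$,
\begin{align}
\frac{\rm d}{{\rm d}t}\intO{(E-\tvt\vr s)}&+\intO{\frac{\tvt}{\vt}\Big(\mathbb S:\Grad\vu-\frac{\vq\cdot\Grad\vt}{\vt}\Big)}\nonumber\\
&\le\intO{\Big(\vr\vu\cdot\Grad G-\vr s\vu\cdot\Grad\tvt-\frac{\vq}{\vt}\cdot\Grad\tvt\Big)}.\label{w3}
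\end{align}
\end{itemize}
\end{Definition}
\end{mdframed}

\subsection{Constitutive relations}

The hypotheses are those of \cite{FS}; see \cite{FN} for their physical background. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{w4}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad
\vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad
\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 ,
\end{equation}
where $\vr\,\mathcal S(Z)=0$ if $\vr=0$. We assume the following.
\begin{itemize}
\item \textbf{Thermodynamic stability and growth.} $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{w5}
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le c\ \text{ for }Z>0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0.
\end{equation}
\item \textbf{Gibbs' relation and the Third law.}
\begin{equation}\label{w6}
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0.
\end{equation}
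\item \textbf{Transport coefficients.} $\mu,\eta,\kappa$ are continuously differentiable and, for some $\beta>6$,
\begin{equation}\label{w7}
\begin{gathered}
0<\underline\mu(1+\vt)\le\mu(\vt),\quad |\mu'(\vt)|\le\overline\mu,\quad 0\le\eta(\vt)\le\overline\eta(1+\vt),\\
0<\underline\kappa(1+\vt^\beta)\le\kappa(\vt)\le\overline\kappa(1+\vt^\beta).
\end{gathered}
\end{equation}
\end{itemize}

We need two consequences. Since $P$ increases and $P(Z)/Z^{5/3}$ decreases, we have $p_\infty Z^{5/3}\le P(Z)\le P(1)(1+Z^{5/3})$. Hence
\begin{equation}\label{w8}
p_\infty\vr^{\frac53}\le p\le C\big(1+\vr^{\frac53}+\vt^4\big),\qquad p\le\vr e\le3p.
\end{equation}
Next, $\mathcal S$ decreases to zero. Given $\delta>0$, choose $r$ with $\mathcal S(r)\le\delta$. For $Z<r$, the bound $|\mathcal S'(Z)|\le C/Z$ gives $\mathcal S(Z)\le\delta+C\log(r/Z)$. Thus $Z\mathcal S(Z)\le\delta Z+Cr$ for all $Z>0$, and
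\begin{equation}\label{w9}
0\le\vr s\le\delta\vr+C_\delta(1+\vt^3)\qquad\text{for every }\delta>0.
\end{equation}

\section{Main result}\label{M}

By \eqref{w1}, the mass $M=\intO{\vr}$ does not depend on time. By the \emph{data} we mean $M$, $\ThB$, $\ThU$, $g$, $\Omega$ and the constitutive functions. We write
\[
\En(t)=\intO{E(t,\cdot)}.
\]

\begin{mdframed}
\begin{Theorem}[Bounded absorbing set]\label{T1}
Assume \eqref{w4}--\eqref{w7}. There are constants $\En_\infty$ and $K$, depending only on the data, such that every weak solution on $(T,\infty)$ satisfies
\begin{equation}\label{M1}
\operatorname*{ess\,lim\,sup}_{t\to\infty}\En(t)\le\En_\infty.
\end{equation}
If in addition $\operatorname*{ess\,lim\,sup}_{t\to T+}\En(t)\le\En_0<\infty$, then
\begin{equation}\label{M2}
\En(t)\le\En_\infty\qquad\text{for a.a. }t>T+K\sqrt{1+\En_0}.
\end{equation}
\end{Theorem}
\end{mdframed}

This contains \cite[Theorem 3.1]{FS}, where \eqref{M2} is stated with an arbitrarily small error added to $\En_\infty$ and with an unspecified time. The asymptotic compactness and the attractor are derived in \cite{FS} from that theorem, and we do not revisit them.

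For the isentropic law $p=\vr^\gamma$ with a general bounded force, absorbing sets were obtained by Feireisl and Petzeltov\'a \cite{FP01} for $\gamma>\frac53$, and by Wang and Wang \cite{WW} for $\gamma=\frac53$ and small mass. Here, as in \cite{FS}, the required smallness comes from the free parameter $\delta$ in \eqref{w9}.

Apart from standard facts on Sobolev spaces, the only result we quote is the boundedness of Bogovskii's operator, stated in \eqref{Bog}.

\section{Dissipativity}\label{B}

Fix a weak solution. The letter $C$ denotes constants depending only on the data; any further dependence is shown by a subscript. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\langle f\rangle$ for the mean of $f$ over $\Omega$. Set
\[
H=C_0+\intO{(E-\tvt\vr s-\vr G)},\qquad D=1+\|\vu\|_{W^{1,2}}^2+\intO{\vt^\beta}.
\]
By \eqref{w9} with $\delta=1$, we have $0\le\intO{\tvt\vr s}\le C+\frac a2\intO{\vt^4}\le C+\frac12\En$. We can therefore fix $C_0$, depending only on the data, so that for a.a.\ $t$
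\begin{equation}\label{B1}
\frac12\En\le H\le\En+C.
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{B2}
\intO{\vr|\vu|}\le\sqrt{2M\En}\le2\sqrt{MH}.
\end{equation}

\subsection{Energy estimate}\label{Se}

\begin{Lemma}\label{L1}
The function $H$ has a non-negative, locally bounded, right-continuous representative. There is $c_0>0$, depending only on the data, such that for every $\ep>0$ and all $T<t_1\le t_2$,
\begin{equation}\label{B3}
H(t_2)+c_0\int_{t_1}^{t_2}D\dt\le H(t_1)+\int_{t_1}^{t_2}\big(\ep^2\sqrt H+C_\ep\big)\dt.
\end{equation}
\end{Lemma}

\begin{proof}
We go through the terms of \eqref{w3}. By \eqref{w1}, $\intO{\vr\vu\cdot\Grad G}=\frac{\rm d}{{\rm d}t}\intO{\vr G}$, which is accounted for in $H$.

For a.a.\ $t$, on almost every vertical segment, $\vt$ is absolutely continuous and positive, with end values $\ThB$ and $\ThU$. Integrating along these segments we get
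\begin{gather*}
-\intO{\frac{\vq}{\vt}\cdot\Grad\tvt}=|\mathbb T^2|\,(\ThU-\ThB)\int_{\ThB}^{\ThU}\frac{\kappa(z)}z\,{\rm d}z=C,\\
\intO{\vt^\beta}\le C+C\intO{|\partial_{x_3}\vt^{\beta/2}|^2}\le C+C\intO{\frac{\kappa(\vt)}{\vt^2}|\Grad\vt|^2}.
\end{gather*}
The function $(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I):\Grad\vu$ is non-negative, and its integral is $\|\Grad\vu\|_2^2+\frac13\|\Div\vu\|_2^2$. Since $\mu(\vt)/\vt\ge\underline\mu$, Poincar\'e's inequality shows that the second integral on the left of \eqref{w3} is at least $2c_0D-C$, for some $c_0>0$.

Finally, $\frac12+\frac3\beta<1$, so \eqref{w9} and Young's inequality give
\[
|\vr s\vu\cdot\Grad\tvt|\le C\delta\vr|\vu|+C_\delta(1+\vt^3)|\vu|\le C\delta\vr|\vu|+c_0\big(|\vu|^2+\vt^\beta\big)+C_\delta .
\]
Using \eqref{B2} and choosing $\delta$ small in terms of $\ep$, we obtain
\[
H'+c_0D\le\ep^2\sqrt H+C_\ep\qquad\text{in }\mathcal D'(T,\infty).
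\]
As $H,D\in L^1_{\rm loc}(T,\infty)$, the function $H$ agrees a.e.\ with the sum of a non-increasing function and a continuous one. Its right-continuous representative has the stated properties.
\end{proof}

\subsection{Pressure estimate}

We use the following property of Bogovskii's operator; see Gei{\ss}ert, Heck and Hieber \cite{GHH} or \cite[Chapter 11]{FN}. On a bounded Lipschitz domain $Q\subset\mathbb R^3$ there is a linear map $\mathcal B$ such that, for $1<q<\infty$ and $f\in L^q(Q)$, the field $\mathcal Bf$ lies in $W^{1,q}_0(Q;\mathbb R^3)$ and
\begin{equation}\label{Bog}
\Div\mathcal Bf=f-\langle f\rangle,\qquad
\|\mathcal Bf\|_{W^{1,q}}\le C_q\|f\|_{L^q},\qquad
\|\mathcal Bf\|_{L^q}\le C_q\|f\|_{(W^{1,q'})^*}.
\end{equation}
Here $q'=q/(q-1)$, and the last bound extends $\mathcal B$ to $(W^{1,q'})^*$ by density. The same holds on the periodic layer $\Omega$. Indeed, take $\zeta\in C_c^\infty(\mathbb R^2)$ whose translates by the periods sum to $1$. Apply the operator of a box $Q=(-R,R)^2\times(0,1)$, with $\operatorname{supp}\zeta\subset(-R,R)^2$, to the zero mean function $\zeta(f-\langle f\rangle)$, and sum the translates of the result.

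The next lemma is the main step.

\begin{Lemma}\label{L2}
Let $0<\ep\le1$ and $N>0$ be such that $k:=(\ep N)^{3/2}\ge\max\{1,2M/|\Omega|\}$. If $H\le2N$ on a compact interval $I\subset(T,\infty)$, then
\begin{equation}\label{B4}
\int_IH\dt\le C\ep N|I|+C\ep^{-\frac1{10}}\sqrt N\Big(1+\int_ID\dt\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Note that $N\ge1$. Fix, once and for all, $\chi\in C^1(\mathbb R;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put
\[
b(z)=\chi(z/k),\qquad \vw=\mathcal B[b(\vr)].
\]
This $b$ is admissible in \eqref{w1}. Both $b(\vr)$ and $\vr b'(\vr)$ are bounded by $C$ and vanish outside the set $\{\vr>k\}$, which has measure at most $M/k$. Together with \eqref{w8} and \eqref{B1}, this gives for a.a.\ $t\in I$
\begin{equation}\label{B5}
\|\vr\|_{5/3}\le CN^{\frac35},\qquad
\|b(\vr)\|_{15}+\|\vr b'(\vr)\|_{15}\le Ck^{-\frac1{15}},\qquad
0\le\langle b(\vr)\rangle\le\frac12.
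\end{equation}

\emph{Step 1: the divergence of $\vw$ detects the energy.}
We have $|\Div\vw|\le1$ everywhere and $\Div\vw\ge\frac12-\mathbf 1_{\{\vr<2k\}}$. On $\{\vr<2k\}$ we have $\vr^{5/3}\le2\ep N\vr$. So \eqref{w8} yields
\[
\intO{p}\le2\intO{p\,\Div\vw}+2\int_{\{\vr<2k\}}p\dx\le2\intO{p\,\Div\vw}+C\ep N+CD.
\]
For the kinetic energy, H\"older's and Sobolev's inequalities give
\[
\intO{\vr|\vu|^2}\le\|\vr\|_1^{\frac16}\|\vr\|_{5/3}^{\frac56}\|\vu\|_6^2\le C\sqrt N\,D.
\]
Since $E\le\frac12\vr|\vu|^2+3p$, we conclude from \eqref{B1} that
\begin{equation}\label{B6}
H\le6\intO{p\,\Div\vw}+C\ep N+C\sqrt N\,D.
\end{equation}

\emph{Step 2: the field $\vw$ is small.}
By \eqref{Bog} and \eqref{B5},
\begin{equation}\label{B7}
\|\vw\|_\infty+\|\Grad\vw\|_{15}\le Ck^{-\frac1{15}}\le C.
\end{equation}
For $v\in C^1(\overline\Omega)$, equation \eqref{w1} states that
\[
\frac{\rm d}{{\rm d}t}\intO{b(\vr)v}=\intO{\Big[b(\vr)\vu\cdot\Grad v+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,v\Big]}.
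\]
By \eqref{B5} and the embedding $W^{1,30/23}\subset L^{30/13}$, the right-hand side is at most
\[
Ck^{-\frac1{15}}\big(\|\vu\|_6\|\Grad v\|_{30/23}+\|\Grad\vu\|_2\|v\|_{30/13}\big)\le Ck^{-\frac1{15}}\sqrt D\,\|v\|_{W^{1,30/23}}
\]
in absolute value. The last bound in \eqref{Bog}, with $q=\frac{30}7$, thus applies to $\partial_t\vw=\mathcal B[\partial_tb(\vr)]$. Since $\frac16+\frac1{15}=\frac7{30}$, we get
\begin{equation}\label{B8}
\|\partial_t\vw\|_{30/7}+\|\vu\cdot\Grad\vw\|_{30/7}\le Ck^{-\frac1{15}}\sqrt D.
\end{equation}

\emph{Step 3: the momentum equation.}
Let $\psi\in C^1_c(\operatorname{int}I)$ with $0\le\psi\le1$ and $\int|\psi'|\dt\le2$. We take $\bfphi=\psi\vw$ in \eqref{w2}, which is justified in Step 4:
\begin{align}
\int_I\psi\intO{p\,\Div\vw}\dt={}&-\int_I\psi'\intO{\vr\vu\cdot\vw}\dt-\int_I\psi\intO{\vr\vu\cdot(\partial_t\vw+\vu\cdot\Grad\vw)}\dt\nonumber\\
&+\int_I\psi\intO{(\mathbb S:\Grad\vw-\vr\Grad G\cdot\vw)}\dt.\label{B9}
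\end{align}
By \eqref{B2} and \eqref{B7}, the first term on the right is at most $C\sqrt N$. In the second, \eqref{B5} and \eqref{B8} bound the spatial integral by
\[
\|\vr\|_{5/3}\|\vu\|_6\|\partial_t\vw+\vu\cdot\Grad\vw\|_{30/7}\le CN^{\frac35}k^{-\frac1{15}}D=C\ep^{-\frac1{10}}\sqrt N\,D.
\]
In the third, the spatial integral is at most $CD$, by \eqref{B7} and the bound $\|\mathbb S\|_{4/3}\le C\|1+\vt\|_4\|\Grad\vu\|_2\le CD$. Letting $\psi\to\mathbf 1_I$ and using \eqref{B6}, we obtain \eqref{B4}.

\emph{Step 4: admissibility of the test function.}
Extend $\bfphi=\psi\vw$ by zero. For $\lambda>1$, consider
\[
\big(\varphi_1,\varphi_2,\lambda^{-1}\varphi_3\big)\Big(t,x_1,x_2,\tfrac12+\lambda\big(x_3-\tfrac12\big)\Big).
\]
This field is compactly supported in $\operatorname{int}I\times\Omega$, and its divergence is still bounded by $1$. Mollifying in $(t,x)$ and letting $\lambda\to1$, we get test functions $\bfphi_n\to\bfphi$ in the sense of distributions. They are bounded in $L^\infty(I;W^{1,15})$, the $\partial_t\bfphi_n$ are bounded in $L^2(I;L^{30/7})$, and $|\Div\bfphi_n|\le1$. So they converge weakly-$*$ in these three senses. This suffices to pass to the limit in \eqref{w2}, because $\vr\vu\otimes\vu$, $\mathbb S$ and $\vr$ belong to $L^1(I;L^{15/14})$, while $\vr\vu\in L^2(I;L^{30/23})$ and $p\in L^1(I\times\Omega)$.
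\end{proof}

\subsection{Halving the energy}

\begin{Lemma}\label{L3}
There are $\ep>0$ and $N_*\ge1$, depending only on the data, with the following property. If $N\ge N_*$, $\tau>T$ and $H(\tau)\le N$, then
\[
H\le2N\ \text{ on }I=\big[\tau,\tau+\sqrt N/\ep\big],\qquad\text{and}\qquad H\big(\tau+\sqrt N/\ep\big)\le\frac N2.
\]
\end{Lemma}

\begin{proof}
Let $0<\ep\le\frac14$. Take $N_*=N_*(\ep)$ so large that, for $N\ge N_*$, the condition on $k$ in Lemma \ref{L2} holds and the constant in \eqref{B3} satisfies $C_\ep\le\ep^2\sqrt N$.

Put $\overline H=\sup_IH<\infty$. For $t_1\le t_2$ in $I$, the last integral in \eqref{B3} is at most
\[
\ep\sqrt N\Big(\sqrt{\overline H}+\sqrt N\Big)\le\frac\ep2\big(\overline H+3N\big).
\]
Taking $t_1=\tau$ gives $\overline H\le N+\frac18(\overline H+3N)$, so $\overline H\le2N$. Consequently,
\begin{equation}\label{B10}
H(t_2)+c_0\int_{t_1}^{t_2}D\dt\le H(t_1)+3\ep N\qquad\text{for }t_1\le t_2\text{ in }I.
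\end{equation}
In particular, $\int_ID\dt\le2N/c_0$. Now let $t_2$ be the right end point of $I$, average \eqref{B10} over $t_1\in I$, and apply Lemma \ref{L2}:
\[
H\big(\tau+\sqrt N/\ep\big)\le\frac1{|I|}\int_IH\dt+3\ep N\le C\ep N+C\ep^{\frac9{10}}\Big(1+\frac{2N}{c_0}\Big)\le C_1\ep^{\frac9{10}}N.
\]
The constant $C_1$ depends only on the data. It remains to fix $\ep$ so that $C_1\ep^{9/10}\le\frac12$.
\end{proof}

\subsection{Bounded absorbing set}

Take any $\tau>T$ and any $N\ge\max\{H(\tau),N_*\}$. Define
\[
N_j=\max\{2^{-j}N,N_*\},\qquad \tau_0=\tau,\qquad \tau_{j+1}=\tau_j+\sqrt{N_j}/\ep.
\]
By Lemma \ref{L3} and induction, $H(\tau_j)\le N_j$ and $H\le2N_j$ on $[\tau_j,\tau_{j+1}]$ for all $j\ge0$. Clearly $\tau_j\to\infty$. The first index $j$ with $N_j=N_*$ satisfies
\[
\tau_j-\tau\le\frac{\sqrt N}\ep\sum_{i\ge0}2^{-i/2}\le\frac{4\sqrt N}\ep .
\]
Hence, by \eqref{B1},
\begin{equation}\label{B11}
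\En(t)\le\En_\infty:=4N_*\qquad\text{for a.a. }t>\tau+4\sqrt N/\ep,
\end{equation}
which proves \eqref{M1}.

Under the additional hypothesis of the theorem, \eqref{B1} provides times $\tau$ arbitrarily close to $T$ with $H(\tau)\le\En_0+C$. For these we may take $N=C(1+\En_0)$ in \eqref{B11}, and \eqref{M2} follows as $\tau\to T$. This completes the proof of Theorem \ref{T1}. \qed

\end{document}
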